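\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[nospace]{cite}

\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Theorem}{Theorem}
\newtheorem{Remark}{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{Two-Hop Interference Networks:\\ A Square-Root Law for Linear Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $K\times K\times K$ network, in which $K$ source-destination pairs communicate through $K$ relays over constant channels. This network has $K$ degrees of freedom (DoF), but known linear schemes achieve only on the order of $\sqrt K$. Issa, Fong and Avestimehr determined the linear sum-DoF for $K=2$ and asked what happens for general $K$. We prove that, when all nodes operate linearly, the sum-DoF is $K^{1/2+o(1)}$ for almost all real or complex channel gains. The converse covers arbitrary precoding, relaying and receive matrices over blocks of any length. Hence scalar amplify-forward with interference neutralization already attains the optimal exponent. More generally, with $N\ge K$ relays the linear sum-DoF is $\min\{K,\sqrt N\}^{1+o(1)}$, so linear schemes need $K^{2-o(1)}$ relays to achieve any constant fraction of $K$. The proof follows a scheme as the channel degenerates to a specially designed limit, which is built from randomness extractors.
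\end{abstract}

\section{Introduction}

A single layer of relays can remove all interference from a wireless network, as far as degrees of freedom (DoF) are concerned. This was shown for two users in~\cite{Gou}, and for the $K\times K\times K$ network in~\cite{SA}, where \emph{aligned network diagonalization} achieves $K$ sum-DoF. That scheme either codes over a very large number of independent channel realizations or, for constant channels, uses non-linear operations based on the rational independence of the gains.

It is natural to ask how much of this gain linear processing can deliver on a constant channel. Issa, Fong and Avestimehr~\cite{IFA} answered the question for $K=2$. The linear sum-DoF is $4/3$ for real gains and $5/3$ for complex gains, so coding across time slots does improve on fixed amplify-forward. They ended their paper by posing the problem for general $K$. The benchmark they gave is interference neutralization~\cite{RW}, which serves $q$ pairs with about $q^2$ relays and thus achieves about $\sqrt K$ sum-DoF. To our knowledge, the literature contains neither a linear scheme of larger order than $\sqrt K$ nor an upper bound of smaller order than $K$.

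In this paper we determine the exponent. If the sources, relays and destinations apply arbitrary linear maps to blocks of arbitrary length, then for almost all channel gains the sum-DoF is at most
\[
\sqrt K\,\exp\big(O((\log\log K)^3)\big).
\]
Linearity therefore costs a factor of $K^{1/2-o(1)}$. The same holds for complex gains with separate processing of the in-phase and quadrature components, and for coding across $K^{o(1)}$ independent channel realizations. We also find the exponent for any number $N\ge K$ of relays, which shows that the quadratic relay count of~\cite{RW} is essentially necessary for all linear schemes.

The difficulty lies in the unbounded block length. With blocks of $\ell$ slots and $d$ streams per user, a scheme has $O(K\ell^2)$ parameters and satisfies $K^2d^2$ equations, which suggests $Kd/\ell=O(\sqrt K)$. This count proves nothing, because equations over symbol extensions can be highly dependent. Indeed, over time-varying channels the same count applies and the scheme of~\cite{SA} violates it.

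The main idea of our converse is the following. If schemes of given dimensions exist for a set of channels of positive measure, then they exist for a dense set of complex channels. We may therefore let the channel approach a limit of our choice. The schemes need not converge along the way, so we rescale each of them by nearly minimizing a log-determinant potential. In the limit, the precoders and receive filters disappear from the problem, and certain prescribed linear combinations of the relaying matrices are forced to form a matrix of small rank. We design the limit so that this can happen only if the relays carry few streams. The design must work for relaying matrices of every size at once. We obtain this uniformity from extractors that are secure against quantum side information~\cite{Trevisan,DPVR}, which we use only through one inequality for positive semidefinite matrices.

\textbf{Other Related Works.}
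Algebraic converses for linear interference alignment in single-hop MIMO channels were given in~\cite{RLL,BCT}. Single-hop channels with symbol extensions and limited diversity were studied in~\cite{SunLuo,LiOzgur}. In those works the channel between the precoders and the receive filters is generic, whereas here it is chosen by the relays. Several of our tools come from other areas. Balancing by minimization over a group goes back to Kempf and Ness~\cite{KN} (see also~\cite{Forster}), and the boundedness argument in Appendix~\ref{appMask} is adapted from the theory of Brascamp--Lieb inequalities~\cite{BCCT}. Rescaling a matrix and then bounding its rank by a second moment is the method of~\cite{BDWY,DGOS}. Our cover number is a block form of non-commutative rank~\cite{FR}. The use of extractors where eigenvalue bounds are too weak follows~\cite{WZ}.

Section~\ref{secModel} gives the model and the results. Section~\ref{secMain} treats the $K\times K\times K$ network with real gains and contains the main argument. Section~\ref{secGeneral} covers more relays, parallel subchannels and complex gains. Auxiliary lemmas are proved in the appendices.

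\section{Network Model \& Statement of Main Results}\label{secModel}

We write $[n]=\{1,\dots,n\}$. For a matrix $A$, we denote the conjugate transpose by $A^*$, the Frobenius norm by $\|A\|_F$ and the trace norm by $\|A\|_1$. The orthogonal projector onto a subspace $\cY$ is $\Pi_{\cY}$. Logarithms are natural unless a base is shown.

The $K\times N\times K$ network has $K$ sources, $N$ full-duplex relays and $K$ destinations, each with one antenna. Source $j$ has a message for destination $j$. The gain from source $j$ to relay $r$ is $f_{rj}$, the gain from relay $r$ to destination $i$ is $h_{ir}$, and there are no other links. The gains are constant and known to all nodes. Each receiver sees unit-variance Gaussian noise, and each transmitter has power $P$.

We also allow $M$ parallel subchannels, with gains $f^\mu_{rj}$ and $h^\mu_{ir}$ for $\mu\in[M]$. A block consists of $\ell$ slots, and slot $a\in[\ell]$ uses a subchannel $\mu(a)$ chosen by the designer. Over a block, the links act by the $\ell\times\ell$ matrices
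\[
F_{rj}=\diag\big(f^{\mu(a)}_{rj}\big)_{a\in[\ell]},\qquad H_{ir}=\diag\big(h^{\mu(a)}_{ir}\big)_{a\in[\ell]}.
\]
The basic case is $M=1$, in which these are multiples of the identity.

\begin{Definition}\label{defScheme}
Let $\mathbb F\in\{\R,\C\}$ contain the channel gains. A \emph{linear scheme over $\mathbb F$} with \emph{format} $(\ell,\mu(\cdot),d_1,\dots,d_K)$ consists of precoders $V_j\in\mathbb F^{\ell\times d_j}$, relaying matrices $A_r\in\mathbb F^{\ell\times\ell}$ and receive filters $U_i\in\mathbb F^{d_i\times\ell}$ such that
\begin{equation}\label{eqScheme}
U_i\Big(\sum_{r=1}^N H_{ir}A_rF_{rj}\Big)V_j=\begin{cases}I_{d_i}& \text{if } i=j,\\ 0&\text{if } i\ne j.\end{cases}
\end{equation}
We write $D=\sum_j d_j$ for the total number of streams.
\end{Definition}

Relay $r$ multiplies each received block by $A_r$ and transmits the result during the next block. After scaling by constants to meet the power constraints, the scheme provides $D$ interference-free streams per block, with noise variances that do not depend on $P$.

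\begin{Definition}\label{defDoF}
For real gains, the \emph{linear sum-DoF} $\cD$ is the supremum of $D/\ell$ over all linear schemes over $\R$. For complex gains, we regard $F_{rj}$ and $H_{ir}$ as real $2\ell\times2\ell$ matrices acting on real and imaginary parts, and allow any real matrices $V_j$, $A_r$, $U_i$ of the corresponding sizes in~\eqref{eqScheme}. Then $\cD$ is the supremum of $D/(2\ell)$.
\end{Definition}

The format and all the matrices may depend on the channel gains in any way. Below, $C$ is an absolute constant and ``almost all'' refers to Lebesgue measure. Our main result is the following.

\begin{Theorem}\label{thmMain}
Let $K\ge3$ and $M=1$. For almost all real channel gains, the linear sum-DoF of the $K\times K\times K$ network satisfies
\[
\lfloor\sqrt K\rfloor\ \le\ \cD\ \le\ \sqrt K\,\exp\big(C(\log\log K)^3\big).
\]
In particular, $\cD=K^{1/2+o(1)}$.
\end{Theorem}

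\begin{Remark}
The formal definition in~\cite{IFA} restricts only the relays, although the schemes in that paper are linear at all nodes. For $K=2$ and real gains, both definitions therefore give $4/3$. For large $K$ they differ. If the end nodes are unrestricted, the relays can simply forward, and real interference alignment~\cite{Motahari} achieves $K/2$ on the resulting single-hop channel. This again relies on the rational independence that linear schemes are meant to avoid. Definition~\ref{defScheme} is the setting in which the $\sqrt K$ benchmark of~\cite{IFA} is the relevant one.
\end{Remark}

\begin{Remark}
The conditions for $i\ne j$ in~\eqref{eqScheme} do not by themselves imply the theorem. Take $\ell=2$, $A_1=\diag(1,0)$ and $A_2=\diag(0,1)$, with the other relays silent. The choice $V_j=(1/f_{1j},-1/f_{2j})^T$ and $U_i=(1/h_{i1},1/h_{i2})$ nulls every link with $D/\ell=K/2$. A converse must also use the invertibility of the direct links.
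\end{Remark}

Our second result extends Theorem~\ref{thmMain} in three directions.

\begin{Theorem}\label{thmGeneral}
Let $\bar K=\max\{K,N,3\}$. For almost all real channel gains, and for almost all complex channel gains, the $K\times N\times K$ network with $M$ subchannels satisfies
\[
\min\{K,\lfloor\sqrt N\rfloor\}\ \le\ \cD\ \le\ \min\Big\{K,\ M^{32}\sqrt{\bar K}\,\exp\big(C(\log\log\bar K)^3\big)\Big\}.
\]
\end{Theorem}

\begin{Corollary}\label{corRelays}
Let $K\to\infty$ with $M=K^{o(1)}$. For almost all real or complex gains, $\cD=\min\{K,\sqrt N\}^{1+o(1)}$ whenever $N\ge K$. Moreover, $\cD=\Omega(K)$ requires $N\ge K^{2-o(1)}$.
\end{Corollary}

\begin{Remark}
These are scaling results. We have not optimized the constants, and the upper bounds improve on $\cD\le K$ only for very large $K$.
\end{Remark}

\section{The $K\times K\times K$ Network with Real Channel Gains}\label{secMain}

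\subsection{Achievability Proof of Theorem~\ref{thmMain}}\label{secAch}

This part is the interference neutralization of~\cite{RW}, and we give it for any $N$. Let $q=\min\{K,\lfloor\sqrt N\rfloor\}$ and $\ell=1$, and activate only the first $q$ pairs, with $V_j=U_i=1$. Then~\eqref{eqScheme} is a system of $q^2$ linear equations in the scalars $A_r$, with coefficients $h_{ir}f_{rj}$. Use $q^2$ relays, one for each pair $(i,j)\in[q]^2$. The determinant of the system is a polynomial in the gains. It is non-zero when relay $(i,j)$ is connected only to source $j$ and destination $i$, and hence it is non-zero for almost all gains. Thus $\cD\ge q$.

\subsection{Converse Proof of Theorem~\ref{thmMain}}\label{secConv}

The converse rests on the following lemma, which we state for general $M$ for use in Section~\ref{secGeneral}.

\begin{Lemma}\label{lemKey}
Let $N=K\ge3$ and $M\le K$, and fix a format. Suppose that the channels admitting a linear scheme over $\C$ with this format are dense in $\C^{2MK^2}$. Then
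\[
D\le\Lambda^{32}\sqrt K\,\ell,
\]
where $\Lambda\le M\exp(C_0(\log\log K)^3)$ and $C_0$ is an absolute constant.
\end{Lemma}

We first explain why Lemma~\ref{lemKey} gives the upper bound in Theorem~\ref{thmMain}. The equations~\eqref{eqScheme} are polynomial. By Chevalley's theorem, the complex channels admitting a scheme of a given format form a constructible set. Such a set is either dense or contained in the zero set of a non-zero polynomial. If the format violates the bound of Lemma~\ref{lemKey}, the second case holds, and the real points of the set have measure zero. A scheme over $\R$ is also a scheme over $\C$, and there are countably many formats. The upper bound follows.

We prove Lemma~\ref{lemKey} in five steps. Unprimed symbols refer to the first hop, and primed symbols denote their counterparts for the second hop.

\medskip
\subsubsection{A degenerating family of channels}
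Let $\lambda=\lceil\log_2K\rceil$. The next lemma fixes $\Lambda$. It restates a theorem of~\cite{DPVR}, as explained in Appendix~\ref{appExt}.

\begin{Lemma}\label{lemExt}
There is a power of two $\Lambda$ with $200M\lambda^2\le\Lambda\le M\exp(C_0(\log\log K)^3)$ such that the following holds. For every power of two $\kappa\in[2,K]$ there is a list $\cE_\kappa$ of at most $\Lambda$ maps $\pi:[K]\to[\kappa]$ satisfying
\begin{equation}\label{eqExt}
\Ex_{\pi\in\cE_\kappa}\sum_{z=1}^{\kappa}\Big\|\sum_{r:\,\pi(r)=z}T_r-\frac T\kappa\Big\|_1\le\frac14\tr T
\end{equation}
for every $q$ and all $q\times q$ matrices $0\preceq T_1,\dots,T_K\preceq I$ whose sum $T$ has $\tr T\ge\kappa\Lambda q$. Here $\pi$ is uniform on the list.
\end{Lemma}

Let $\eta=\Lambda^{-13}$, and let $n_0$ be the least power of two with $n_0\ge\Lambda^7\sqrt K$. If $n_0>K$, then Lemma~\ref{lemKey} follows from $D\le K\ell$, so we assume $n_0\le K$. A \emph{scale} is a power of two $n\in[n_0,K]$. There are at most $\lambda$ scales. For each scale, put $\kappa_n=n/\Lambda^7\ge\sqrt K$. For each $\pi\in\cE_{\kappa_n}$, cut the fibers of $\pi$ into a total of at most $2\kappa_n$ sets, each of size at most $\lceil K/\kappa_n\rceil\le2\sqrt K$. We call these sets the \emph{pieces} of $\pi$.

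The objects in the following lemma are constructed at random in Appendix~\ref{appRandom}.

\begin{Lemma}\label{lemRandom}
The following exist.
\begin{enumerate}
\item[(i)] Bijections $\xi^1,\dots,\xi^M:[K]\to\mathbb Z_K$ such that
\[
\big|\{(k_1,k_2)\in[n_1]\times[n_2]:\ \xi^{\mu_1}(k_1)-\xi^{\mu_2}(k_2)=x\}\big|\le 200\,n_1n_2/K
\]
for all integers $n_1,n_2\in[n_0,K]$, all $\mu_1,\mu_2\in[M]$ and all $x\in\mathbb Z_K$, except when $\mu_1=\mu_2$ and $x=0$.
\item[(ii)] For each scale $n$, unit vectors $v_{n,1},\dots,v_{n,K}\in\R^{n/4}$ with $\langle v_{n,r},v_{n,s}\rangle^2\le24\lambda/n$ for $r\ne s$.
\item[(iii)] A permutation $\tau$ of $[K]$ such that $|\mathcal P\cap\tau^{-1}(\mathcal P')|\le\Lambda$ for any two pieces $\mathcal P,\mathcal P'$ of any of the maps above.
\end{enumerate}
\end{Lemma}

For any scales $n,n'$ and any $\pi\in\cE_{\kappa_n}$ and $\pi'\in\cE_{\kappa_{n'}}$, we arrange the relays in a \emph{grid}. Its columns are the pieces of $\pi$. To form its rows, we split $\tau^{-1}(\mathcal P')$, for each piece $\mathcal P'$ of $\pi'$, into at most $\Lambda$ sets that meet every column at most once. This is possible by (iii), and it gives at most $2\kappa_{n'}\Lambda$ rows. Let $p(r),c(r)\in[K]$ be the labels of the row and the column containing relay $r$. Then $r\mapsto(p(r),c(r))$ is injective, $c(r)$ determines $\pi(r)$, and $p(r)$ determines $\pi'(\tau(r))$.

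A \emph{mask} is a $K\times K$ matrix $S$ which is either the all-ones matrix or is given by $S(p,c)=\mathbf 1\{\psi(p)=\psi(c)\}$ for some $\psi$ in one of the lists $\cE_\kappa$, $2\le\kappa\le K$. There are at most $1+\lambda\Lambda\le\Lambda^2$ masks.

For each scale we now define two lists of real functions of the relay index $r$.
\begin{itemize}
\item $\cW_n$ contains the $n/4$ coordinates of $r\mapsto v_{n,r}$, and the indicator function of every piece of every $\pi\in\cE_{\kappa_n}$.
\item $\cW'_{n'}$ contains the $n'/4$ coordinates of $r\mapsto v_{n',r}$, and the function
\begin{equation}\label{eqRowFn}
r\mapsto\mathbf 1\{p(r)=p\}\,S(p,c(r))
\end{equation}
for every grid with second scale $n'$, every row $p$ of that grid and every mask $S$.
\end{itemize}
There are at most $2\kappa_n\Lambda\le n/4$ indicators, and at most $\lambda\Lambda^2\cdot2\kappa_{n'}\Lambda\cdot\Lambda^2\le n'/4$ functions~\eqref{eqRowFn}. Thus $\cW_n$ and $\cW'_n$ each have at most $n/2$ members. Let $\beta$ be a $K\times K$ matrix which, for every scale $n$, has the members of $\cW_n$ among its columns with indices in $(n/2,n]$. Set the other columns to zero. Define $\beta'$ from the lists $\cW'_n$ in the same way.

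Let $\zeta$ be a primitive $K$th root of unity, and put $g^\mu_{kj}=\zeta^{\xi^\mu(k)j}$. For $0<t<1$, consider channels of the form
\begin{equation}\label{eqChannel}
f^\mu_{rj}=\sum_{k=1}^K\beta^\mu_{rk}(t)\,t^k g^\mu_{kj},\qquad
\overline{h^\mu_{ir}}=\sum_{k=1}^K\beta'^{\mu}_{rk}(t)\,t^k g^\mu_{ki}.
\end{equation}
The matrices $(t^kg^\mu_{kj})_{k,j}$ are invertible. By the density hypothesis, we can choose $\beta^\mu(t)$ and $\beta'^\mu(t)$ within distance $t$ of $\beta$ and $\beta'$, for all $\mu$, so that the channel~\eqref{eqChannel} admits a scheme of the given format. Fix such a scheme for each $t$.

\medskip
\subsubsection{Balancing the schemes}
Let $\mathbb G$ be the group of invertible complex $\ell\times\ell$ matrices whose $(a,b)$ entry is zero whenever $\mu(a)\ne\mu(b)$. Its members commute with every $F_{rj}$ and $H_{ir}$. For $X,Y,X',Y'\in\mathbb G$, put
\[
\tilde V_j=XV_j,\quad \tilde V'_i=X'U_i^*,\quad \Phi=YX^{-1},\quad\Phi'=Y'X'^{-1},\quad\tilde A_r=(Y'^*)^{-1}A_rY^{-1}.
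\]
With $\tilde A=\bigoplus_r\tilde A_r$, condition~\eqref{eqScheme} becomes
\begin{equation}\label{eqProduct}
\Big(\bigoplus_i\tilde V_i'\Big)^{*}(I_K\otimes\Phi')^*\,[H_{ir}]\ \tilde A\ [F_{rj}]\,(I_K\otimes\Phi)\Big(\bigoplus_j\tilde V_j\Big)=I_D .
\end{equation}
For a matrix $W$, write $\gamma(W)=\log\det(I+W^*W)\ge0$. For fixed $t$, define a potential on $\mathbb G^4$ by
\[
\Psi=\eta\,\Psi_0+\sum_{k=1}^K\big(\gamma(t^k\Phi)+\gamma(t^k\Phi')\big)+\Lambda\,\gamma(\tilde A),\qquad
\Psi_0=\sum_{j=1}^K\big(\log\det\tilde V_j^*\tilde V_j+\log\det\tilde V_j'^*\tilde V'_j\big).
\]
This potential is bounded below. To see this, note that the product of the $D$ largest singular values is submultiplicative, and that its square is at most $e^{\gamma(W)}$ for any $W$. Applying this to~\eqref{eqProduct} shows that
\[
\Psi_0+K\gamma(\Phi)+K\gamma(\Phi')+\gamma(\tilde A)
\]
is bounded below on $\mathbb G^4$. Since $\gamma(t^k\Phi)\ge\gamma(\Phi)+2k\ell\log t$ and $\eta\le1\le\Lambda$, the potential $\Psi$ is at least $\eta$ times this expression, minus a constant. This is where the direct links enter the proof.

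The following standard fact is proved in Appendix~\ref{appShort}.

\begin{Lemma}\label{lemEkeland}
Let $\Psi$ be a smooth function on a product of complex general linear groups, and suppose that it is bounded below. For every $\epsilon>0$ there is a point $x$ such that $\big|\frac{d}{ds}\Psi(e^{sZ}x)|_{s=0}\big|\le\epsilon\|Z\|_F$ for all $Z$ in the Lie algebra.
\end{Lemma}

For each $t$, choose $(X,Y,X',Y')$ by Lemma~\ref{lemEkeland} with $\epsilon=t$. Multiplying these matrices on the left by unitary members of $\mathbb G$ changes neither $\Psi$ nor the derivative bound. By the singular value decomposition, we may therefore assume that $\Phi=\diag(\phi_a)$ and $\Phi'=\diag(\phi'_a)$ with positive entries.

Let $\theta(x)=x/(1+x)$, applied also to positive semidefinite matrices. The format is fixed, so by compactness there is a sequence $t\to0$ along which all of the following hold.
\begin{itemize}
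\item Orthonormal bases of the column spaces of $\tilde V_j$ and $\tilde V'_j$ converge. Let $Q_j$ and $Q'_j$ be the limiting orthogonal projectors, each of rank $d_j$.
\item The singular vectors of each $\tilde A_r$ converge, and its singular values converge in $[0,\infty]$. Let $T_r=\lim\theta(\tilde A_r^*\tilde A_r)$ and $T'_r=\lim\theta(\tilde A_r\tilde A_r^*)$.
\item The integers $n_a=|\{k\in[K]:t^k\phi_a\ge1\}|$ are constant, and the limits $\omega_a=\lim\sum_{k=1}^K\theta(t^{2k}\phi_a^2)$ exist. The same holds for $n'_a$ and $\omega'_a$.
\end{itemize}
All limits below are taken along this sequence. We have $t^k\phi_a\ge1/t$ for $k<n_a$, and $t^k\phi_a<t$ for $k>n_a+1$. Since $\theta(1)=1/2$, it follows that
\begin{equation}\label{eqOmega}
|\omega_a-n_a|\le1/2 .
\end{equation}

For Hermitian $Z$, the derivatives of $\Psi$ along $X\mapsto e^{sZ}X$ and $Y\mapsto e^{sZ}Y$ converge, respectively, to
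\[
2\tr\Big[Z\Big(\eta\sum_jQ_j-\diag(\omega_a)\Big)\Big]\quad\text{and}\quad 2\tr\Big[Z\Big(\diag(\omega_a)-\Lambda\sum_rT_r\Big)\Big].
\]
Both vanish when $Z$ lies in the Lie algebra of $\mathbb G$. Hence
\begin{equation}\label{eqBalance}
\eta\sum_jQ_j(a,b)=\Lambda\sum_rT_r(a,b)=\omega_a\mathbf 1\{a=b\}\qquad\text{whenever }\mu(a)=\mu(b).
\end{equation}
The primed versions of~\eqref{eqOmega} and~\eqref{eqBalance} hold for the same reasons. Taking traces gives
\begin{equation}\label{eqFlow}
\sum_r\tr T_r=\sum_r\tr T'_r=\eta D/\Lambda .
\end{equation}
One may think of $\tr T_r$ as the number of dimensions carried by relay $r$. The rest of the proof bounds the left side of~\eqref{eqFlow} from above.

\medskip
\subsubsection{Removing the precoders and receive filters}
Call slot $a$ \emph{heavy} if $n_a\ge n_0$, and \emph{light} otherwise. Let $\cI=\{(k,a):a\text{ is heavy},\ k\le n_a\}$. Define $B:\C^{\cI}\to(\C^\ell)^K$ by
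\[
(By)_r(a)=\sum_{k:\,(k,a)\in\cI}\beta_{rk}\,y(k,a),
\]
and define $\cI'$ and $B'$ from $n'_a$ and $\beta'$. We will construct matrices $B_t\to B$ and $B'_t\to B'$ such that
\begin{equation}\label{eqRho}
\rank\big(B_t'^*\tilde AB_t\big)\le\rho,\qquad\text{where }\rho=2000\,\eta^2D+2n_0\ell .
\end{equation}

Let $J$ be a uniformly random subset of $[K]$. For $x=(x_j)_{j\in J}$ with $x_j\in\C^\ell$, put
\[
\hat x(k,a)=\sum_{j\in J}g^{\mu(a)}_{kj}x_j(a).
\]
Consider the map $x\mapsto\hat x|_{\cI}$, with each $x_j$ restricted to the range of $Q_j$. Let $\Delta$ be the codimension of its image in $\C^{\cI}$. Then $\Delta$ is the nullity of the normalized Gram matrix
\[
\Gamma\big((k_1,a),(k_2,b)\big)=\frac{2\eta}{\sqrt{\omega_a\omega_b}}\sum_{j\in J}\zeta^{(\xi^{\mu(a)}(k_1)-\xi^{\mu(b)}(k_2))j}\,Q_j(a,b),
\]
so $\Delta\le\|\Gamma-I\|_F^2$. Writing $s_{ab}=\sum_{j=1}^K|Q_j(a,b)|^2$, we obtain
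\begin{align*}
\Ex\,\|\Gamma-I\|_F^2
&\stackrel{\text{(a)}}{\le}\sum_{a,b\text{ heavy}}\frac{4\eta^2}{\omega_a\omega_b}\Big(\frac{\min\{n_a,n_b\}}4+200\,n_an_b\Big)s_{ab}\\
&\stackrel{\text{(b)}}{\le}1000\,\eta^2D,
\end{align*}
where
\begin{enumerate}
\item[(a)] follows by separating two kinds of entries. If $\mu(a)=\mu(b)$ and $k_1=k_2$, then by~\eqref{eqBalance} the entry of $\Gamma-I$ has mean zero, and the sum over $J$ has variance $s_{ab}/4$. Among the other entries with given $(a,b)$, each frequency in $\mathbb Z_K$ occurs at most $200n_an_b/K$ times by Lemma~\ref{lemRandom}(i), and Parseval's identity gives $\sum_{w\in\mathbb Z_K}|\sum_{j\in J}\zeta^{wj}Q_j(a,b)|^2\le Ks_{ab}$.
\item[(b)] follows from $\sum_{a,b}s_{ab}\le D$ and from~\eqref{eqOmega}, which gives $n_a/\omega_a\le1.01$ for heavy $a$.
\end{enumerate}
Define $\Delta'$ in the same way from the complement of $J$, which is also uniformly distributed. We can then fix $J$ with $\Delta+\Delta'\le2000\eta^2D$.

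We return to $t>0$, and let $x_j$ range over the column space of $\tilde V_j$ for $j\in J$. By~\eqref{eqChannel}, the signal $\sum_{j\in J}F_{rj}\Phi x_j$ at relay $r$ has $a$th entry
\begin{equation}\label{eqRelayInput}
\sum_{k=1}^K\beta^{\mu(a)}_{rk}(t)\,y(k,a),\qquad\text{where } y(k,a)=t^k\phi_a\,\hat x(k,a).
\end{equation}
In the convergent bases, the map $x\mapsto(\hat x(k,a):a\text{ heavy},\ k<n_a)$ has a limit. The rank of the limit is at least $|\cI|-\Delta$ minus the number of heavy slots. For small $t$, this map is therefore bounded below, uniformly in $t$, on a subspace of that dimension. Within this subspace, impose $\hat x(k,a)=0$ for all light $a$ and all $k\le n_a$. The remaining subspace has dimension at least $|\cI|-\Delta-n_0\ell$.

On the remaining subspace, the part of $y$ inside $\cI$ has norm $\Omega(\|x\|/t)$, because $t^k\phi_a\ge1/t$ for $k<n_a$. The part outside $\cI$ has norm $O(\|x\|)$, because $t^k\phi_a<1$ for $k>n_a$. These vectors $y$ thus form the graph of a linear map of norm $O(t)$, defined on a subspace of $\C^{\cI}$ of codimension at most $\Delta+n_0\ell$. Extend this map by zero on the orthogonal complement. Let $B_t$ send a vector of $\C^{\cI}$ first to its point on the graph and then to the relay signals~\eqref{eqRelayInput}.

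Then $B_t\to B$. Moreover, on a subspace of codimension at most $\Delta+n_0\ell$, the values of $B_t$ have the form $(\sum_{j\in J}F_{rj}\Phi x_j)_r$. In the same way we obtain $B'_t\to B'$ whose values, on a subspace of codimension at most $\Delta'+n_0\ell$, have the form $(\sum_{i\notin J}H_{ir}^*\Phi'x'_i)_r$ with $x'_i$ in the column space of $\tilde V'_i$. By~\eqref{eqProduct}, the sources in $J$ cause no interference at the destinations outside $J$. Hence the sesquilinear form $B_t'^*\tilde AB_t$ vanishes on the product of the two subspaces, which proves~\eqref{eqRho}.

\medskip
\subsubsection{The unbounded part of the relaying matrices}
Split each singular value decomposition as
\[
\tilde A_r=E'_r(t)\Sigma_r(t)E_r(t)^*+A^\circ_r(t),
\]
where $\Sigma_r(t)$ contains the singular values that tend to infinity. Let $m$ be the total number of these singular values over all relays. Let $E_r$, $E'_r$ and $A_r^\circ$ denote the limits. Then
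\begin{equation}\label{eqSplit}
T_r=E_rE_r^*+\theta(A_r^{\circ*}A^\circ_r),\qquad T'_r=E'_rE_r'^*+\theta(A^\circ_rA_r^{\circ*}).
\end{equation}
We drop the index $r$ to denote direct sums over the relays. By~\eqref{eqRho} and the Schur complement formula,
\[
\rank\begin{bmatrix}B_t'^*A^\circ(t)B_t& B_t'^*E'(t)\\ E(t)^*B_t&-\Sigma(t)^{-1}\end{bmatrix}\le m+\rho .
\]
Rank cannot increase in the limit, and the lower right block tends to zero. Therefore
\begin{equation}\label{eqBorder}
\rank(E^*B)+\rank(E'^*B')\le m+\rho,\qquad\rank(B'^*A^\circ B)\le m+\rho .
\end{equation}

We next show that $E^*B$ has rank close to $m$. A \emph{band} $u$ of scale $n(u)$ is the set, if non-empty, of all slots $a$ on one subchannel with $n(u)\le n_a<2n(u)$. The heavy slots are partitioned into at most $M\lambda$ bands. Let $\Pi_u$ be the coordinate projector onto $\C^u$. By~\eqref{eqOmega} and~\eqref{eqBalance},
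\begin{equation}\label{eqBand}
\frac{n(u)}{2\Lambda}\Pi_u\preceq\sum_r\Pi_uT_r\Pi_u\preceq\frac{2n(u)}{\Lambda}\Pi_u,\qquad
\sum_{a\text{ light}}\sum_rT_r(a,a)\le\frac{n_0\ell}\Lambda .
\end{equation}
For each band $u$ and each $a\in u$, select the columns $(k,a)$ of $E^*B$ for which the $k$th column of $\beta$ is one of the $n(u)/4$ coordinates of $r\mapsto v_{n(u),r}$. These columns exist because $k\le n(u)\le n_a$. The selected submatrix, multiplied by its conjugate transpose, is the $m\times m$ matrix $G$ with blocks
\[
G_{rs}=\sum_u\langle v_{n(u),r},v_{n(u),s}\rangle\,E_r^*\Pi_uE_s .
\]
We have $0\preceq G_{rr}\preceq I$. Also $\tr G\ge m-n_0\ell$, by~\eqref{eqSplit} and~\eqref{eqBand}. With $\Xi=\sum_rE_rE_r^*$,
\[
\sum_{r\ne s}\|G_{rs}\|_F^2\stackrel{\text{(a)}}{\le}M\lambda\sum_u\frac{24\lambda}{n(u)}\|\Pi_u\Xi\Pi_u\|_F^2\stackrel{\text{(b)}}{\le}\frac{48M\lambda^2}{\Lambda}\tr\Xi\le\frac m4,
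\]
where
\begin{enumerate}
\item[(a)] follows from the Cauchy--Schwarz inequality, Lemma~\ref{lemRandom}(ii) and $\sum_{r,s}\|E_r^*\Pi_uE_s\|_F^2=\|\Pi_u\Xi\Pi_u\|_F^2$.
\item[(b)] follows from $\Xi\preceq\sum_rT_r$ and~\eqref{eqBand}.
\end{enumerate}
Since $2x-x^2\le1$ for every eigenvalue $x$ of $G$, we get
\[
\rank(E^*B)\ge\rank G\ge2\tr G-\|G\|_F^2\ge\tr G-m/4\ge3m/4-n_0\ell .
\]
The same bound holds for $E'^*B'$. Substituting into~\eqref{eqBorder} and using $2n_0\ell\le\rho$, we obtain
\begin{equation}\label{eqFinite}
m\le4\rho,\qquad\rank(B'^*A^\circ B)\le5\rho .
\end{equation}

\medskip
\subsubsection{The bounded part of the relaying matrices}
Let $L=[L_{pc}]$ be a block matrix whose block rows and block columns are indexed by subsets of $[K]$. A \emph{cover} of $L$ consists of a subspace $\cY_c$ for each block column and a subspace $\cY'_p$ for each block row, such that $L_{pc}\cY_c^\perp\subseteq\cY'_p$ for all $p$ and $c$. The \emph{cover number} $\nu(L)$ is the least value of $\sum_c\dim\cY_c+\sum_p\dim\cY'_p$ over all covers. For a mask $S$, let $S\circ L=[S(p,c)L_{pc}]$.

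The cover number can be much larger than the rank, as it is for the all-ones matrix. The first lemma below, proved in Appendix~\ref{appMask}, shows that some mask nearly closes the gap. The second, proved in Appendix~\ref{appShort}, relates covers to the traces in~\eqref{eqFlow}.

\begin{Lemma}\label{lemMask}
For blocks of any sizes, $\nu(L)\le\Lambda^2\max_S\rank(S\circ L)$, where the maximum is over all masks.
\end{Lemma}

\begin{Lemma}\label{lemCover}
If $A\cY^\perp\subseteq\cY'$, then $\tr\theta(A^*A)\le\tr\big(\Pi_{\cY}\theta(A^*A)\big)+\tr\big(\Pi_{\cY'}\theta(AA^*)\big)$.
\end{Lemma}

Fix a band $u$ of scale $n$. By~\eqref{eqBand}, the matrices $\Pi_uT_r\Pi_u$, viewed on $\C^u$, satisfy the hypothesis of Lemma~\ref{lemExt} with $\kappa=\kappa_n$. Choose $\pi_u\in\cE_{\kappa_n}$ for which the sum in~\eqref{eqExt} is at most its average. Since $2n/(\Lambda\kappa_n)=2\Lambda^6$, any subspaces $\cY_{u,z}\subseteq\C^u$, $z\in[\kappa_n]$, satisfy
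\begin{equation}\label{eqSpread}
\sum_r\tr\big(\Pi_{\cY_{u,\pi_u(r)}}T_r\big)\le2\Lambda^6\sum_z\dim\cY_{u,z}+\frac14\sum_r\tr(\Pi_uT_r).
\end{equation}
For each band $u'$ of the second hop, we apply the same argument after relabeling the relays by $\tau$. This gives a map $\pi'_{u'}$ for which the primed version of~\eqref{eqSpread} holds with $\pi'_{u'}(\tau(r))$ in place of $\pi_u(r)$.

For a pair of bands $(u,u')$, consider the grid defined by $\pi_u$ and $\pi'_{u'}$. Let $L$ be the block matrix whose block $(p(r),c(r))$ is the $u'\times u$ submatrix of $A^\circ_r$, with all other blocks zero. Block $(p,c)$ of $S\circ L$ is the $u'\times u$ submatrix of
\[
\sum_rw'(r)\,w(r)\,A_r^\circ,
\]
where $w\in\cW_{n(u)}$ is the indicator of column $c$ and $w'\in\cW'_{n(u')}$ is the function~\eqref{eqRowFn}. Now $w$ is among the first $n(u)$ columns of $\beta$, and $w'$ is among the first $n(u')$ columns of $\beta'$. Hence $S\circ L$ is a submatrix of $B'^*A^\circ B$, for every mask $S$. By~\eqref{eqFinite} and Lemma~\ref{lemMask}, $L$ has a cover of total dimension at most $5\Lambda^2\rho$.

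Fix such a cover for each of the at most $(M\lambda)^2$ pairs of bands. Let $\cY_{u,z}$ be the sum of the subspaces $\cY_c$ over all $u'$ and all columns $c$ contained in $\pi_u^{-1}(z)$. Define $\cY'_{u',z}$ similarly from the rows. Then
\begin{equation}\label{eqDims}
\sum_{u,z}\dim\cY_{u,z}+\sum_{u',z}\dim\cY'_{u',z}\le5(M\lambda)^2\Lambda^2\rho\le\Lambda^4\rho .
\end{equation}
For relay $r$, let $\cY(r)$ be the orthogonal sum of the span of the light slots and the spaces $\cY_{u,\pi_u(r)}$ over all $u$. Define $\cY'(r)$ similarly. By construction, $A^\circ_r\cY(r)^\perp\subseteq\cY'(r)$. Consequently,
\begin{align*}
\frac{\eta D}{\Lambda}-m
&\stackrel{\text{(a)}}{=}\sum_r\tr\theta(A_r^{\circ*}A_r^\circ)\\
&\stackrel{\text{(b)}}{\le}\sum_r\tr\big(\Pi_{\cY(r)}T_r\big)+\sum_r\tr\big(\Pi_{\cY'(r)}T'_r\big)\\
&\stackrel{\text{(c)}}{\le}\frac{2n_0\ell}{\Lambda}+2\Lambda^{10}\rho+\frac{\eta D}{2\Lambda},
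\end{align*}
where
\begin{enumerate}
\item[(a)] follows from~\eqref{eqFlow} and~\eqref{eqSplit}.
\item[(b)] follows from Lemma~\ref{lemCover} and~\eqref{eqSplit}.
\item[(c)] follows from~\eqref{eqBand} for the light slots, and from~\eqref{eqSpread}, \eqref{eqDims} and~\eqref{eqFlow} for the bands.
\end{enumerate}
Since $m\le4\rho$ and $2n_0\ell\le\rho$, this gives
\[
\eta D\le6\Lambda^{11}\rho=12000\,\Lambda^{-2}\,\eta D+12\Lambda^{11}n_0\ell .
\]
As $\Lambda\ge800$, the first term on the right is at most $\eta D/2$. Using $\eta=\Lambda^{-13}$ and $n_0\le2\Lambda^7\sqrt K$, we conclude that
\[
D\le48\Lambda^{31}\sqrt K\,\ell\le\Lambda^{32}\sqrt K\,\ell .
\]
This proves Lemma~\ref{lemKey}, and with it Theorem~\ref{thmMain}.\hfill$\blacksquare$

\section{More Relays, Parallel Subchannels and Complex Channel Gains}\label{secGeneral}

\subsection{Achievability Proof of Theorem~\ref{thmGeneral}}
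The scheme of Section~\ref{secAch} uses one subchannel and works for both real and complex gains. In the complex case, each complex stream consists of two real streams. Thus $\cD\ge\min\{K,\lfloor\sqrt N\rfloor\}$.

\subsection{Converse Proof of Theorem~\ref{thmGeneral}}
Each precoder has full column rank, so $\cD\le K$. For large enough $C$ this also gives the second upper bound when $2M>\bar K$, so assume $2M\le\bar K$. By adding silent relays and users without streams, we can turn any scheme into one for the $\bar K\times\bar K\times\bar K$ network, whatever the added gains are. Lemma~\ref{lemKey} therefore applies to the $K\times N\times K$ network with $\bar K$ in place of $K$. For real gains, the argument following Lemma~\ref{lemKey} now applies unchanged.

For complex gains, represent $x\in\C^\ell$ by $(x,\bar x)\in\C^{2\ell}$. This is an invertible change of basis from the real and imaginary parts. It turns the real matrices of a scheme into complex matrices, and it turns the links into $\diag(F_{rj},\overline{F_{rj}})$ and $\diag(H_{ir},\overline{H_{ir}})$. A scheme with $D$ real streams in $\ell$ slots thus yields a linear scheme over $\C$ with $D$ streams in $2\ell$ slots, on $2M$ subchannels whose gains are the original gains and their conjugates.

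If this format violates the bound of Lemma~\ref{lemKey}, then a fixed non-zero polynomial vanishes at the gains and their conjugates. Such a polynomial is also a non-zero polynomial in the real and imaginary parts of the gains, so it vanishes only on a null set. A union over the countably many formats shows that, for almost all gains,
\[
\cD\le(2M)^{32}\sqrt{\bar K}\exp\big(32C_0(\log\log\bar K)^3\big).
\]
This proves Theorem~\ref{thmGeneral}.

Corollary~\ref{corRelays} follows at once. If $N\ge K^2$, then $\cD=K$. If $N<K^2$, the upper bound is at most $\sqrt{\max\{K,N\}}\,K^{o(1)}$.

\section{Conclusion}

We showed that linear schemes achieve $K^{1/2+o(1)}$ sum-DoF on the $K\times K\times K$ network for almost all constant real or complex gains, compared with $K$ for unrestricted schemes. This determines the exponent in the question of~\cite{IFA} for schemes that are linear at all nodes. Time-varying relaying, long symbol extensions and asymmetric complex signaling can together improve on scalar interference neutralization by at most a factor $K^{o(1)}$.

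We have not shown that this factor is bounded, and it remains open whether $\cD=O(\sqrt K)$. Apart from polylogarithmic terms, the loss in our proof comes from the length of the lists in Lemma~\ref{lemExt}. Our results also leave open the scaling when there are far fewer relays than users, and the scaling for networks with three or more hops.

\appendices

\section{Proof of Lemma~\ref{lemExt}}\label{appExt}
We use~\cite[Corollary 5.4]{DPVR} with error $1/8$. For every $1\le k\le\lambda$, it gives a function $\mathrm{Ext}:\{0,1\}^\lambda\times\{0,1\}^d\to\{0,1\}^k$ with $d=O(\log^3\lambda)$ and the following property, in which $c_0$ is an absolute constant. Let $\varrho_x$, $x\in\{0,1\}^\lambda$, be positive semidefinite matrices of any common size, with $\sum_x\tr\varrho_x=1$. Suppose that $\varrho_x\preceq2^{-k-c_0}\sigma$ for all $x$ and some $\sigma\succeq0$ of trace one; that is, the conditional min-entropy is at least $k+c_0$. Then
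\[
\frac12\,\Ex_{y\in\{0,1\}^d}\sum_{z\in\{0,1\}^k}\Big\|\sum_{x:\,\mathrm{Ext}(x,y)=z}\varrho_x-2^{-k}\sum_x\varrho_x\Big\|_1\le\frac18 .
\]
Let $\Lambda$ be the least power of two that is at least $200M\lambda^2$, $2^{c_0}$ and each of the numbers $2^d$. Embed $[K]$ in $\{0,1\}^\lambda$, and for $\kappa=2^k$ let $\cE_\kappa$ list the maps $\mathrm{Ext}(\cdot,y)$. Take $\varrho_r=T_r/\tr T$ for $r\in[K]$, $\varrho_x=0$ otherwise, and $\sigma=I/q$. Then $\varrho_r\preceq\sigma/(\kappa\Lambda)$, and~\eqref{eqExt} follows.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lemRandom}}\label{appRandom}
(i) Choose the bijections independently and uniformly. Fix $n_1,n_2,\mu_1,\mu_2,x$, and let $s=\lceil60n_1n_2/K\rceil$. Call $y\in\mathbb Z_K$ \emph{good} if $y\in\xi^{\mu_1}([n_1])$ and $y-x\in\xi^{\mu_2}([n_2])$. We must bound the number of good $y$.

The event that $y$ is good concerns the positions of two distinct items, $(\mu_1,y)$ and $(\mu_2,y-x)$. Each $y$ shares an item with at most two other values. So if there are $3s$ good values, then $s$ of them have pairwise disjoint items. Since $K(K-1)\cdots(K-j+1)\ge(K/e)^j$ for $j\le K$, any $s$ given values with disjoint items are all good with probability at most $(e^2n_1n_2/K^2)^s$. The probability of having $3s$ good values is thus at most
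\[
\binom Ks\Big(\frac{e^2n_1n_2}{K^2}\Big)^s\le\Big(\frac{e^3n_1n_2}{Ks}\Big)^s\le2^{-s}.
\]
There are at most $M^2K^3\le K^5$ cases, and $s\ge\Lambda>5\lambda$. A union bound and the inequality $3s\le200n_1n_2/K$ prove (i).

(ii) Choose all entries independently and uniformly from $\{\pm2/\sqrt n\}$. By Hoeffding's inequality, a given pair violates the bound with probability at most $2e^{-3\lambda}\le2K^{-3}$. There are fewer than $K^2/2$ pairs.

(iii) Choose $\tau$ uniformly. For two given pieces, the intersection has at least $\Lambda$ elements with probability at most
\[
\binom{|\mathcal P|}{\Lambda}\Big(\frac{|\mathcal P'|}K\Big)^\Lambda\le\frac{4^\Lambda}{\Lambda!}\le2^{-\Lambda}.
\]
The number of pairs of pieces is at most $(\lambda\Lambda K)^2\le\Lambda^44^\lambda<2^\Lambda$.\hfill$\blacksquare$

\section{Proofs of Lemmas~\ref{lemEkeland} and~\ref{lemCover}}\label{appShort}
\begin{IEEEproof}[Proof of Lemma~\ref{lemEkeland}]
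Give the group the right-invariant Riemannian metric defined by the Frobenius norm. This metric is complete. Ekeland's variational principle~\cite{Ekeland} gives a point $x$ with $\Psi(y)\ge\Psi(x)-\epsilon\,\mathrm{dist}(x,y)$ for all $y$. Since $\mathrm{dist}(x,e^{sZ}x)\le|s|\|Z\|_F$, the claim follows by letting $s\to0$ from both sides.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lemCover}]
The orthogonal projector onto the graph $\{(x,Ax)\}$ has diagonal blocks $I-\theta(A^*A)$ and $\theta(AA^*)$. The graph meets $\cY^\perp\oplus\cY'$ in a subspace of dimension $\dim\cY^\perp$. The trace of a product of two orthogonal projectors is at least the dimension of the intersection of their ranges. Hence
\[
\tr\big(\Pi_{\cY^\perp}(I-\theta(A^*A))\big)+\tr\big(\Pi_{\cY'}\theta(AA^*)\big)\ge\dim\cY^\perp .
\]
This says that $\tr(\Pi_{\cY^\perp}\theta(A^*A))\le\tr(\Pi_{\cY'}\theta(AA^*))$. Adding $\tr(\Pi_{\cY}\theta(A^*A))$ to both sides completes the proof.
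\end{IEEEproof}

\section{Proof of Lemma~\ref{lemMask}}\label{appMask}
We first convert Lemma~\ref{lemExt} into a statement about ranks.

\begin{Proposition}\label{propSpan}
Let $\kappa\in[2,K]$ be a power of two, and let $\sigma=\kappa\Lambda$. Let $W_1,\dots,W_K$ be matrices with $q$ rows such that
\begin{equation}\label{eqSlope}
\sum_c\rank(RW_c)\ge\sigma\rank R\qquad\text{for every matrix $R$ with $q$ columns.}
\end{equation}
Let $W_{\psi,z}$ be the horizontal concatenation of the $W_c$ with $\psi(c)=z$. Then
\[
\Ex_{\psi\in\cE_\kappa}\sum_{z=1}^\kappa\big(q-\rank W_{\psi,z}\big)\le\kappa q/4 .
\]
\end{Proposition}

\begin{IEEEproof}
We claim that
\[
\Psi(X)=\sum_c\log\det(I+W_c^*X^*XW_c)-\sigma\log\det(X^*X)
\]
is bounded below on the invertible $q\times q$ matrices. Suppose instead that $\Psi\to-\infty$ along a sequence. Let $s_1\ge\dots\ge s_q$ be the eigenvalues of $X^*X$, and pass to a subsequence along which the corresponding orthonormal eigenvectors converge. Let $R_k$ be the limit of the projector onto the first $k$ eigenvectors, and put $r_{c,k}=\rank(R_kW_c)$ and $r_{c,0}=0$. Each difference $r_{c,k}-r_{c,k-1}$ is $0$ or $1$.

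The matrix $X^*X$ dominates $s_k$ times the projector onto its first $k$ eigenvectors. So there is an $\epsilon>0$ such that, far along the sequence, $W_c^*X^*XW_c$ has at least $r_{c,k}$ eigenvalues of size at least $\epsilon s_k$, for all $c$ and $k$. It follows that
\begin{align*}
\sum_c\log\det(I+W_c^*X^*XW_c)
&\ge\sum_{k=1}^q\sum_c(r_{c,k}-r_{c,k-1})\log(1+\epsilon s_k)\\
&\stackrel{\text{(a)}}{\ge}\sigma\sum_{k=1}^q\log(1+\epsilon s_k)\ \ge\ \sigma\log\det(X^*X)+\sigma q\log\epsilon,
\end{align*}
where (a) follows from summation by parts, since $\sum_cr_{c,k}\ge\sigma k$ by~\eqref{eqSlope}. This contradiction proves the claim.

By Lemma~\ref{lemEkeland}, there is a sequence of matrices $X$ along which $\sum_c\theta(XW_cW_c^*X^*)\to\sigma I$. Pass to a subsequence along which each summand converges, say to $T_c$. Then $0\preceq T_c\preceq I$ and $\sum_cT_c=\sigma I$. Before the limit, the $c$th summand has the same range as $XW_c$. Therefore $\sum_{\psi(c)=z}T_c$ has rank at most $\rank W_{\psi,z}$, and
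\[
\Big\|\sum_{\psi(c)=z}T_c-\frac\sigma\kappa I\Big\|_1\ge\frac\sigma\kappa\big(q-\rank W_{\psi,z}\big).
\]
The proposition now follows from~\eqref{eqExt} with $T=\sigma I$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lemMask}]
We may pad $L$ with zero blocks so that it has $K$ block rows and $K$ block columns. Let $\bar r=\max_S\rank(S\circ L)$. A \emph{restriction} $\hat L$ of $L$ is obtained by compressing each block row and each block column to a subspace. Restriction cannot increase $\rank(S\circ L)$. Restricting by subspaces of total codimension $k$ lowers the cover number by at most $k$, because the discarded subspaces can be added to a cover. Define
\[
\varphi(\sigma)=\max_{\hat L}\big(\nu(\hat L)-\sigma\rank\hat L\big).
\]
The row spaces of the block columns of $\hat L$ give a cover, so $\nu(\hat L)\le K\rank\hat L$. Hence $\varphi(\sigma)\le0$ for $\sigma\ge K$.

Fix a power of two $\kappa\in[2,K]$ and put $\sigma=\kappa\Lambda$. Let $\hat L$ attain $\varphi(\sigma)$, and let $q=\rank\hat L$. We claim that $\kappa q\le2\bar r$, and we may assume $q>0$. Factor the blocks as $\hat L_{pc}=W_p'^*W_c$, where all the factors have $q$ rows. Given a matrix $R$ with $q$ columns, restrict each block column $c$ further to the kernel of $RW_c$. This lowers the rank by at least $\rank R$, and it lowers the cover number by at most $\sum_c\rank(RW_c)$. The maximality of $\hat L$ thus implies~\eqref{eqSlope} for the $W_c$. By symmetry, \eqref{eqSlope} also holds for the $W'_p$.

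By Proposition~\ref{propSpan}, some $\psi\in\cE_\kappa$ satisfies
\[
\sum_z\big(2q-\rank W_{\psi,z}-\rank W'_{\psi,z}\big)\le\kappa q/2 .
\]
For the mask $S$ defined by $\psi$, the matrix $S\circ\hat L$ is, after reordering, block diagonal with blocks $W_{\psi,z}'^*W_{\psi,z}$. Sylvester's rank inequality gives
\[
\bar r\ge\rank(S\circ\hat L)\ge\sum_z\big(\rank W_{\psi,z}+\rank W'_{\psi,z}-q\big)\ge\kappa q/2,
\]
which proves the claim.

Using $\hat L$ as a candidate for $\varphi(2\sigma)$, we get
\[
\varphi(\kappa\Lambda)-\varphi(2\kappa\Lambda)\le\kappa\Lambda q\le2\Lambda\bar r .
\]
Summing over the at most $\lambda$ values of $\kappa$ gives $\varphi(2\Lambda)\le2\lambda\Lambda\bar r$. The all-ones matrix is a mask, so $\rank L\le\bar r$. Therefore
\[
\nu(L)\le\varphi(2\Lambda)+2\Lambda\rank L\le2(\lambda+1)\Lambda\bar r\le\Lambda^2\bar r .
\]
\end{IEEEproof}

\end{document}
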